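\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\big\langle #1\big\rangle_{#2}}
\newcommand{\tS}{\widetilde S}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Tm}{T_{max}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Density-dependent motility without upper bounds]{Global boundedness in a reaction-diffusion system with unbounded and oscillating density-dependent motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann problem for
\[
u_t=\Delta(\gamma(v)u)+\alpha uF(w)-\theta u,\qquad v_t=D\Delta v+u-v,\qquad w_t=\Delta w-uF(w)
\]
in a smooth bounded domain of $\R^n$. For $n=2$, Jin, Shi and Wang obtained bounded classical solutions when $\gamma$, $1/\gamma$ and $\gamma'$ are bounded. We prove that the boundedness of $1/\gamma$ alone is enough. In every dimension we prove global existence, with neither an upper nor a positive lower bound on $\gamma$, under a condition on a single sequence of intervals. It is satisfied by all bounded, all Lipschitz and all monotone positive motilities. These solutions are bounded if $\theta>0$, if $\inf\gamma>0$, or if $n\ge3$, $\gamma$ is bounded and $y^{n/(n-2)}\gamma(y)\to\infty$. We also give an explicit condition on $D$ for convergence to the constant state. The main tool is a Harnack inequality that requires an upper bound for $\gamma$ only near one value of the signal.
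\end{abstract}
\maketitle

\section{Introduction and main results}

Bacteria whose motility is regulated by a signal that they secrete can organize themselves into stripes \cite{Liu}. A general form of the model proposed for this phenomenon is
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta(\gamma(v)u)+\alpha uF(w)-\theta u,&x\in\Omega,\ t>0,\\
v_t=D\Delta v+u-v,&x\in\Omega,\ t>0,\\
w_t=\Delta w-uF(w),&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0,&x\in\partial\Omega,\ t>0,\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x),&x\in\Omega.
\end{cases}
\end{equation}
Here $u$, $v$ and $w$ are the densities of cells, signal and nutrient, $\Omega\subset\R^n$ $(n\ge2)$ is a smooth bounded domain, $D>0$ and $\alpha,\theta\ge0$. Our standing assumption is
\begin{itemize}
\item[(H0)] $\gamma\in C^3([0,\infty))$ is positive; $F\in C^1([0,\infty))$, $F(0)=0$ and $F>0$ on $(0,\infty)$; the data $u_0,v_0,w_0\in W^{1,\infty}(\Omega)$ are nonnegative and not identically zero.
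\end{itemize}
Building on Tao and Winkler \cite{TW}, Jin, Shi and Wang \cite{JSW} proved that \eqref{sys} has a global bounded classical solution if $n=2$, $F'>0$ and
\begin{equation}\label{H1}
0<\gamma_1\le\gamma\le\gamma_2,\qquad|\gamma'|\le\eta\qquad\text{on }[0,\infty).
\end{equation}
They also proved convergence to constants if $\theta>0$, or if $\theta=0$ and $D$ is large. Much of the later progress, for $\theta=0$, rests on the comparison method of Fujie and Jiang \cite{FJ}. It falls into two groups.
\begin{itemize}
\item[(1)] \emph{Motilities that decrease to zero.} Solutions are global, by \cite{LW} for $n\le2$ and by \cite{JLZ} for all $n$, and they are bounded if $\gamma$ decays slowly; see also \cite{FS2}. For $\gamma(y)=e^{-y}$ and $\alpha=0$ there are unbounded solutions \cite{FJ,FS1,JW}.
\item[(2)] \emph{Non-monotone motilities, with $\alpha=0$.} In our notation, Xiao and Jiang \cite{XJ} proved global existence if $\limsup_{y\to\infty}\gamma(y)<D$. Under this condition they proved boundedness if $n=2$ and $\gamma$ decays more slowly than every exponential, or if $n\ge3$ and
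\begin{equation}\label{twosided}
cy^{-k}\le\gamma(y)\le Cy^{-l}\ \text{ for large }y,\qquad 0\le l\le k<\tfrac n{n-2},\quad k-l<\tfrac2{n-2}.
\end{equation}
They also proved boundedness for all $n$ if $0<\gamma_1\le\gamma\le\gamma_2$. Jiang and Lauren\c cot \cite{JL2} proved boundedness for all $n$ if $\liminf_{y\to\infty}\gamma(y)>D$.
\end{itemize}
Thus, unless $\gamma$ lies between two positive constants, these results require it to stay eventually on one side of $D$. General unbounded motilities have been treated, as far as we know, only when the signal equation is elliptic \cite{JL1}. Our aim is to remove this restriction for the fully parabolic system \eqref{sys}.

In arbitrary dimension we need one of the following conditions:
\begin{itemize}
\item[(A1)] $\displaystyle\liminf_{k\to\infty}\ \max_{[k,k+\ell]}\gamma<\infty$ for some $\ell>0$;
\item[(A2)] $\displaystyle\sup_{0\le a<b}\ (b-a)\Big(\min_{[a,b]}\gamma-D\Big)=\infty$.
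\end{itemize}
Each of them concerns one sequence of intervals, which may be arbitrarily sparse. We call a solution \emph{bounded} if $\sup_{t>0}(\|u\|_{L^\infty}+\|v\|_{W^{1,\infty}}+\|w\|_{L^\infty})<\infty$.

\begin{theorem}[Global existence and boundedness]\label{T1}
Let $n\ge2$, and assume (H0) and either (A1) or (A2). Then \eqref{sys} has a unique global classical solution. It is bounded in each of the following cases:
\begin{itemize}
\item[(i)] $\theta>0$;
\item[(ii)] $\inf\gamma>0$;
\item[(iii)] $\sup\gamma<\infty$ and, as $y\to\infty$, either $n\ge3$ and $y^{\frac n{n-2}}\gamma(y)\to\infty$, or $n=2$ and $e^{\eps y}\gamma(y)\to\infty$ for every $\eps>0$.
\end{itemize}
\end{theorem}

In the plane, which is the setting of \cite{JSW}, only the lower bound in \eqref{H1} is needed.

\begin{theorem}[Boundedness in two dimensions]\label{T2}
Let $n=2$, and assume (H0) and $\inf\gamma>0$. Then \eqref{sys} has a unique global classical solution, and this solution is bounded.
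\end{theorem}

\begin{remark}\label{R1}
Every bounded $\gamma$ satisfies (A1), and $\liminf_{y\to\infty}\gamma(y)>D$ implies (A2). One of the two conditions also holds in each of the following cases.
\begin{itemize}
\item $\gamma/(1+\gamma)$ is uniformly continuous, for instance $|\gamma'|\le C(1+\gamma)^2$. Indeed, either $\gamma\to\infty$, or $\gamma$ is bounded along a sequence $k_i\to\infty$ and hence on intervals of fixed length around the $k_i$.
\item $\gamma$ is monotone on each of a sequence of intervals of fixed length tending to infinity. Indeed, if (A2) fails, then $\gamma$ is uniformly bounded on one half of each interval.
\end{itemize}
So Theorem \ref{T1} covers $\gamma(y)=e^{-y}+y\sin^2y$, and case (iii) removes the condition on $k-l$ from \eqref{twosided}. The function $\gamma(y)=D/2+y\sin^2(e^y)$ satisfies neither (A1) nor (A2), but Theorem \ref{T2} applies to it. To our knowledge both theorems are new even when $\alpha=\theta=0$.
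\end{remark}

Let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Delta$, and let $u_*=|\Omega|^{-1}\int_\Omega(u_0+\alpha w_0)$.

\begin{theorem}[Asymptotic behavior]\label{T3}
Let $n\ge2$ and assume (H0). The following limits hold in $L^\infty(\Omega)$ as $t\to\infty$.
\begin{itemize}
\item[(1)] If $\theta>0$ and Theorem \ref{T1} or \ref{T2} applies, then $(u,v,w)\to(0,0,w_*)$ for a constant $w_*>0$.
\item[(2)] If $\theta=0$, $\gamma\ge\gamma_1>0$, $|\gamma'|\le\eta$ and $1+D\lambda_1>\eta u_*/\gamma_1$, then $(u,v,w)\to(u_*,u_*,0)$.
\end{itemize}
\end{theorem}

Unlike the threshold for $D$ in \cite{JSW}, the one in (2) depends on the data only through the mass.

\medskip
\noindent\textbf{Sketch of the proofs.}
The task is to bound $v$. As in \cite{FJ}, we work with elliptic potentials of $u$. After a correction they are superharmonic in $x$ and decreasing in $t$, but they can drop very quickly where $\gamma(v)$ is large. Lemma \ref{Har} excludes such a drop in a ball as long as $v$ lies, on a fixed fraction of the ball, in an interval on which $\gamma$ is bounded. Applied in the whole domain, it controls $(I-\Delta)^{-1}u$ for every positive $\gamma$. Applied at small scales, it shows that each interval from (A1) crossed by $v$ uses up a fixed amount of this potential. Under (A2) a maximum principle suffices.

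For Theorem \ref{T2} we follow the medians of $v$ on discs whose radii shrink doubly exponentially. If the integral of $1/\gamma$ between two successive medians is not very small, the oscillation of the potential contracts by a fixed factor. If this integral is very small over a long range of values, then $u$ is concentrated where $\nabla v$ almost vanishes. We show that such a source produces only summable increments of $v$.

\section{Local existence and preliminaries}

The following lemma is a consequence of Amann's theory \cite{Am}; see \cite[Lemma 2.1]{JSW} and \cite[Proposition 2.1]{JLZ}. It does not involve the behavior of $\gamma$ at infinity, because a bound for $u$ gives a bound for $v$.

\begin{lemma}\label{LE}
Under (H0), problem \eqref{sys} has a unique maximal classical solution in $[C(\bar\Omega\times[0,\Tm))\cap C^{2,1}(\bar\Omega\times(0,\Tm))]^3$. It is positive for $t>0$, and $u$ is unbounded if $\Tm<\infty$.
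\end{lemma}

Until the end of Section 4 we make two normalizations. Restarting at a small positive time, we assume that the solution is positive and of class $C^{2,1}$ up to $t=0$. Rescaling $x$ and replacing $\gamma$ by $\gamma/D$, we assume that $D=1$. The third equation then reads $w_t=d\Delta w-uF(w)$ with some $d>0$. Positive constants $c,C$ may depend on the problem and the initial data, but never on the points, times or scales under consideration.

Put $z=\gamma(v)u$ and $h=\alpha F(w)-\theta$, so that
\[
u_t=\Delta z+hu,\qquad\partial_\nu z=0 .
\]
The maximum principle for $w$, the monotonicity of $\int_\Omega(u+\alpha w)$ and Duhamel's formula for $v$ give constants $H$ and $C$ with
\begin{equation}\label{basic}
0\le w\le C,\qquad|h|\le H,\qquad\|u\|_{L^1}+\|v\|_{W^{1,1}}\le C\qquad(t<\Tm).
\end{equation}

Let $S_s=e^{s\Delta}$ be the Neumann heat semigroup and $G(s,x,y)$ its kernel. We write $S_sf(x,t)$ for $(S_s[f(\cdot,t)])(x)$, and
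\[
\hat s=\min\{s,1\},\qquad\tS_s=e^{-s}S_s,\qquad J_s=(I-s\Delta)^{-1}=\int_0^\infty e^{-\rho}S_{\rho s}\,d\rho,\qquad J=J_1 .
\]

\begin{lemma}[\cite{CK,EI}]\label{HK}
There is $c_0\in(0,1)$ such that for all $s>0$ and $x,y\in\bar\Omega$,
\[
c_0\hat s^{-\frac n2}e^{-\frac{|x-y|^2}{c_0s}}\le G,\qquad
G^*:=G+\sqrt s\,|\nabla_{x,y}G|+s|\partial_sG|\le c_0^{-1}\hat s^{-\frac n2}e^{-\frac{c_0|x-y|^2}s}.
\]
\end{lemma}

For large $s$ these bounds follow from the exponential convergence of $G$ to $1/|\Omega|$. With $\kappa=2c_0^{-2}$, they imply
\begin{gather}
G^*(s,x,y)\le C(s'/s)^{\frac n2}e^{C|x-x'|^2/s'}G(s',x',y)\qquad\text{if }s'\ge\kappa s,\label{ker}\\
\|Jf\|_{L^\infty}\le\tfrac15\|f\|_{L^\infty}+C\|f\|_{L^1}.\label{Jint}
\end{gather}

Fix $r_0\in(0,1)$ so small that, for all $x_0\in\bar\Omega$ and $r\le r_0$, the set $\Omega\cap B_r(x_0)$ is star-shaped with respect to a ball of radius $r/8$. Given $x_0$, let $\Omega_r=\Omega\cap B_r(x_0)$ if $r\le r_0$, and $\Omega_r=\Omega$ if $r>r_0$. We denote the mean of $f$ over $\Omega_r$ by $\av fr$. For $r\le4$, the measure $|\Omega_r|$ is comparable to $r^n$, the Poincar\'e inequality holds on $\Omega_r$ with constant $Cr$, and
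\begin{equation}\label{mean}
\av fr\le CS_{r^2}f(x_0)\qquad\text{for }f\ge0 .
\end{equation}
A \emph{cutoff for $\Omega_r$} is a function $0\le\zeta\le1$ with $\zeta=1$ on $\Omega_r$, $\zeta=0$ on $\Omega\setminus\Omega_{2r}$ and $|\nabla\zeta|\le C/r$.

\section{Boundedness of solutions (Proof of Theorem \ref{T1})}

\subsection{A Harnack inequality}
Given $x_0\in\bar\Omega$ and $T<\Tm$, let $\mu(s)=sS_sJ_su(x_0,T)$. By Fubini's theorem,
\begin{equation}\label{mu}
\int_0^1\mu(s)\frac{ds}s=\int_0^\infty\frac{e^{-\rho}}{1+\rho}\int_0^{1+\rho}S_\sigma u(x_0,T)\,d\sigma\,d\rho\le e\,Ju(x_0,T).
\end{equation}

\begin{lemma}\label{Har}
Let $K,B,\ell>0$, $\delta\in(0,1)$, $r\in(0,1]$ and $0\le t_1<T<\Tm$, with $T-t_1\le r^2$. Assume either that $\gamma\le K$ on $[0,\infty)$, or that for some $k\ge0$ we have $\gamma\le K$ on $[k-3\ell,k+3\ell]\cap[0,\infty)$ and
\begin{equation}\label{hyp}
\av{\one_{\{|v-k|\le2\ell\}}}r\ge\delta,\qquad\av{|v-k|+r|\nabla v|+r^2(u+v)}{4r}\le B
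\end{equation}
at all times in $[t_1,T]$. Then, with $C$ depending only on $\Omega,H,K,B,\ell$ and $\delta$,
\[
S_s\Big[r^2u(t_1)+\int_{t_1}^Tz\,dt\Big](x_0)\le C\mu(r^2)\qquad\text{for }\delta r^2\le s\le r^2 .
\]
\end{lemma}

\begin{proof}
For $t\in[t_1,T]$ define
\[
Z(t)=\int_t^T\big(z+r^2(h+H)u\big)\,dt'\ge0,\qquad Q=J_{r^2}[r^2u+Z]>0,\qquad q=\ln Q .
\]
Then $Q_t=J_{r^2}[r^2\Delta z-z-Hr^2u]=-z-HJ_{r^2}[r^2u]$ and $Q-r^2\Delta Q\ge r^2u$. Hence
\begin{equation}\label{q1}
0\le-q_t\le\gamma(v)\frac uQ+H,\qquad|\nabla q|^2+\frac uQ\le-\Delta q+r^{-2}.
\end{equation}
As in Moser's logarithmic estimate, we test the last inequality with the square of a cutoff for $\Omega_{2r}$ and get
\begin{equation}\label{q2}
\av{|\nabla q|^2+u/Q}{2r}\le Cr^{-2}.
\end{equation}
The function $\bar q(t)=\av qr$ is nonincreasing. We claim that
\begin{equation}\label{q3}
\bar q(t_1)\le\bar q(T)+C .
\end{equation}
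If $\gamma\le K$ everywhere, this follows at once from \eqref{q1} and \eqref{q2}.

In the other case, test the $v$-equation with $\max\{-3\ell,\min\{v-k,3\ell\}\}$ times a cutoff for $\Omega_{2r}$. The primitive of this truncation lies between $0$ and $3\ell|v-k|$, so \eqref{hyp} gives
\begin{equation}\label{q4}
\int_{t_1}^T\av{\one_{\{|v-k|<3\ell\}}|\nabla v|^2}{2r}\,dt\le C .
\end{equation}
Take $\beta\in C_c^\infty((k-3\ell,k+3\ell))$ with $0\le\beta\le1$ and $\beta=1$ on $[k-2\ell,k+2\ell]$, and a cutoff $\zeta$ for $\Omega_r$. Put $f=\arctan(q-\bar q)$ and $f_1=(1+(q-\bar q)^2)^{-1}$. The function $E(t)=\int_\Omega\zeta\beta(v)f$ satisfies $|E|\le Cr^n$ and
\[
E'=\int_\Omega\zeta\beta(v)f_1q_t-\bar q'\int_\Omega\zeta\beta(v)f_1+\int_\Omega\zeta f\beta'(v)(\Delta v+u-v).
\]
Since $\beta\gamma\le K$, the first term is at least $-Cr^{n-2}$. By \eqref{q2} and the inequalities of Poincar\'e and Chebyshev, $|q-\bar q|\le C$ on $\Omega_r$ outside a set of measure $\delta|\Omega_r|/2$. So by \eqref{hyp} the second term is at least $-cr^n\bar q'$. After an integration by parts, the modulus of the third term is at most
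\[
Cr^n\av{\one_{\{|v-k|<3\ell\}}|\nabla v|^2+|\nabla q|^2+r^{-2}+u+v}{2r}.
\]
Integrating in time and using \eqref{hyp}, \eqref{q2} and \eqref{q4}, we obtain \eqref{q3}.

By Jensen's inequality and \eqref{mean}, $e^{\bar q(T)}\le\av{Q(T)}r\le C\mu(r^2)$. On the other hand, for $\varphi\ge0$ and $x\in\Omega_r$, \eqref{ker} gives
\[
J_{r^2}\varphi(x)\ge\int_\kappa^{2\kappa}e^{-\rho}S_{\rho r^2}\varphi(x)\,d\rho\ge cS_s\varphi(x_0).
\]
Hence $e^{\bar q(t_1)}\ge cS_s[r^2u(t_1)+Z(t_1)](x_0)$, and the lemma follows.
\end{proof}

\subsection{Bounds for the potential}
Let $U=J(u+\alpha w)$. For $g\in(0,1]$ put $\Theta(g)=\ln(e/g)$ if $n=2$, and $\Theta(g)=g^{-(n-2)/n}$ if $n\ge3$. The next lemma uses only (H0).

\begin{lemma}\label{pot}
For $0\le t_1<T<\Tm$,
\begin{equation}\label{pot1}
\|U(T)\|_{L^\infty}+\Big\|\int_{t_1}^Tz\,dt\Big\|_{L^\infty}\le C\big(\|U(t_1)\|_{L^\infty}+1+T-t_1\big).
\end{equation}
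If $\theta>0$, then $U\le C$. If $\gamma(v)\ge g$ in $\Omega\times[0,T]$ with $g\in(0,1]$, then $U\le C\Theta(g)$ there, with $C$ independent of $g$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Har} with $r=s=1$, $k=0$, $\delta=1/2$ and $\ell=\sup_t\av v1$. Its hypotheses hold by \eqref{basic} and Chebyshev's inequality, and $\mu(1)\le C$. Summing over time intervals of length at most one, we get
\begin{equation}\label{z1}
\int_{t_1}^T\int_\Omega z\le C(1+T-t_1).
\end{equation}
Applying $J$ to the equation for $u+\alpha w$ yields the identity of Fujie and Jiang \cite{FJ} in the form
\begin{equation}\label{key}
U_t+\theta U+z=Jz+f_0,\qquad f_0=\alpha d(Jw-w)+\alpha\theta Jw,\quad|f_0|\le C_0 .
\end{equation}
With $Z=\int_{t_1}^Tz\,dt$ it follows that $U(T)+Z\le U(t_1)+JZ+C_0(T-t_1)$. Together with \eqref{Jint} and \eqref{z1}, this gives
\begin{equation}\label{JZ}
\|JZ\|_{L^\infty}\le\tfrac14\|U(t_1)\|_{L^\infty}+C(1+T-t_1),
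\end{equation}
and hence \eqref{pot1}.

If $\theta>0$, let $Z_\theta=\int_0^Te^{-\theta(T-t)}z\,dt$. Then $\|Z_\theta\|_{L^1}\le C$ by \eqref{z1}, and $U(T)+Z_\theta\le JZ_\theta+C$ by \eqref{key}. So \eqref{Jint} bounds $Z_\theta$ and $U(T)$.

Finally, if $\gamma(v)\ge g$, then $U_t+g(U-\Delta U)\le Jz+C$. Put $L=g^{-(n-2)/n}\in[1,\Theta(g)]$ and $\Lambda=\sup_{\Omega\times[0,T]}U$. For $\varphi\ge0$ we have $\tS_sJ\varphi=\int_s^\infty\tS_\sigma\varphi\,d\sigma\le J\varphi$. Hence for $L\le t\le T$, by comparison, \eqref{basic} and \eqref{JZ},
\[
U(t)\le\int_{gL}^\infty\tS_\sigma(u+\alpha w)(t-L)\,d\sigma+J\int_{t-L}^tz\,dt'+CL\le C\Theta(g)+\frac\Lambda4 .
\]
For $t\le L$ we have $U(t)\le CL$ by \eqref{pot1}. Thus $\Lambda\le C\Theta(g)$.
\end{proof}

In Lemmas \ref{Mor}--\ref{reg} we assume that
\begin{equation}\label{Ub}
\sup_{t<\Tm}\|U(t)\|_{L^\infty}<\infty .
\end{equation}
Let $\tau=\min\{1,\Tm/2\}$. The solution is bounded on $[0,\tau]$, so we consider $T\in[\tau,\Tm)$. For $t\in I=[T-\tau,T]$ put
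\[
Y(t)=\alpha w(t)+\int_t^T(z+C_0)\,dt',\qquad P=J(u+Y).
\]
By \eqref{pot1}, \eqref{key} and \eqref{Ub},
\begin{equation}\label{P}
P-\Delta P=u+Y,\qquad z\le-P_t\le z+C,\qquad0\le Y\le C,\qquad0<P\le C .
\end{equation}
Let $\omega(s)=1/\ln(e/\hat s)$ if $n=2$, and $\omega(s)=1$ if $n\ge3$.

\begin{lemma}\label{Mor}
For $t<\Tm$, $0<s\le16$ and $0<r\le4$,
\begin{gather}
s|S_su|+\sqrt s\,|\nabla S_sv|+s|\Delta S_sv|+s|S_sv_t|\le C\omega(s),\qquad S_sv\le C\ln(e/\hat s),\label{m1}\\
r\av{|\nabla v|^{3/2}}r^{2/3}\le C\omega(r^2),\qquad\int_\Omega G(s,x_0,y)\,|v(y)-S_sv(x_0)|^{3/2}dy\le C\omega(s)^{3/2}.\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
For $s\le1$ and $s'\ge\kappa s$, \eqref{ker} gives $sS_su\le C(s'/s)^{n/2-1}s'S_{s'}u$. Average this with respect to $ds'/s'$ over $[\kappa s,e\kappa s]$ if $n\ge3$, and over $[\kappa s,e\kappa]$ if $n=2$. Since $\int_0^{e\kappa}S_{s'}u\,ds'\le CU$, we get $\hat sS_su\le C\omega(s)$. By \eqref{basic} this also holds for $s>1$. The rest of \eqref{m1} follows from the $v$-equation and
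\begin{equation}\label{duh}
S_sv(t)=e^{-t}S_{s+t}v(0)+\int_0^te^{-\sigma}S_{s+\sigma}u(t-\sigma)\,d\sigma ,
\end{equation}
because $\sqrt s\,|\nabla S_su|+s|\Delta S_su|\le CS_{\kappa s}u$, and $\omega(s')\le C(s'/s)^{1/4}\omega(s)$ for $s'\ge s$.

Now take the gradient of \eqref{duh} with $s=0$. The initial term and the range $\sigma\ge r^2$ contribute at most $C\omega(r^2)/r$ pointwise. For $\sigma\le r^2$, \eqref{mean} gives
\[
\av{|\nabla S_\sigma u|^{3/2}}r^{2/3}\le C\sigma^{-1/2}\|S_{\kappa\sigma}u\|_{L^\infty}^{1/3}\av{S_{\kappa\sigma}u}r^{2/3}\le C\omega(r^2)\sigma^{-5/6}r^{-4/3}.
\]
Integration in $\sigma$ proves the first bound in \eqref{m2}. By the Poincar\'e inequality it implies
\[
\av{|v-\langle v\rangle_{\sqrt s}|^{3/2}}{2^i\sqrt s}^{2/3}\le C2^i\omega(s)\qquad(i\ge0).
\]
Summing over dyadic shells against the Gaussian upper bound gives the second.
\end{proof}

\subsection{Bounds for the signal and the cell density}

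\begin{lemma}\label{LA1}
If (A1) and \eqref{Ub} hold, then $v$ is bounded.
\end{lemma}

\begin{proof}
After decreasing $\ell$, we have $\gamma\le K$ on intervals $[k_i-3\ell,k_i+3\ell]$ with $k_i\to\infty$. Fix $x_0$ and $T\ge\tau$. For $s\ge0$ and $0\le\sigma\le\tau$ let
\[
A(s,\sigma)=e^{-\sigma}S_{s+\sigma}v(x_0,T-\sigma),\qquad\text{so that}\qquad\partial_\sigma A=-e^{-\sigma}S_{s+\sigma}u(x_0,T-\sigma)\le0 .
\]
By \eqref{m1}, $|\partial_sA|+|\partial_\sigma A|\le C_1/(s+\sigma)$ for $s+\sigma\le2$. Put $\eps=\min\{1,\ell/(3C_1)\}$. Passing to a subsequence, we assume that $k_{i+1}-k_i>2(C_1+\ell)$.

\emph{Step 1.} There are $L\ge1$, $B>0$ and $0<\delta<L^{-2}$ with the following property. If $r=L\sqrt s\le1$, $s'\in[\eps s,2s]$ and $|S_{s'}v(x_0,t)-k|\le\ell$, then \eqref{hyp} holds at time $t$.

This is De Giorgi's intermediate value argument. For the probability measure $d\pi=G(s',x_0,y)\,dy$, \eqref{m2} gives $\int|v-k|^{3/2}d\pi\le C$. Hence
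\[
\ell\le\int(v-k+2\ell)_+\,d\pi\le C\,\pi(\{v>k-2\ell\})^{1/3},
\]
and likewise $\pi(\{v<k+2\ell\})\ge c$. Since $\pi(\Omega\setminus\Omega_r)\le Ce^{-cL^2}$, we can fix $L$ so that each of these two sets fills at least a fraction $c_1>0$ of $\Omega_r$. Let $\Sigma=\{|v-k|\le2\ell\}$. If $\av{\one_\Sigma}r\le c_1/2$, then $\{v>k+2\ell\}$ and $\{v<k-2\ell\}$ each fill at least a fraction $c_1/2$. The Poincar\'e inequality for the truncation of $v$ to $[k-2\ell,k+2\ell]$ and \eqref{m2} then give
\[
c\le r\av{|\nabla v|\one_\Sigma}r\le C\av{\one_\Sigma}r^{1/3}.
\]
This proves the first part of \eqref{hyp}. The second follows from Lemma \ref{Mor}, \eqref{mean} and the bound $G(s',x_0,\cdot)\ge cr^{-n}$ on $\Omega_{4r}$.

\emph{Step 2.} Fix a small $s_0\le\min\{\tau,L^{-2}\}$. By \eqref{basic}, $A(s,\sigma)\le C_2$ whenever $s+\sigma\ge s_0$. Suppose that $k=k_i$ satisfies
\begin{equation}\label{cross}
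C_2+\ell<k_i<v(x_0,T).
\end{equation}
Let $s_*\in(0,s_0)$ be the largest solution of $A(s_*,0)=k$. Choose $\sigma_*\in(0,s_0-s_*)$ with $A(s_*,\sigma_*)=k-\ell/3$. Let $0<\sigma\le\sigma_*$ and $s=s_*+\sigma$. For every $\sigma'\in[0,\sigma]$,
\[
k\ge A(s_*+\eps s,0)\ge A(s_*+\eps s,\sigma')\ge A(s_*+\eps s,\sigma)\ge A(s_*,\sigma)-C_1\eps\ge k-\tfrac23\ell .
\]
Put $s'=s_*+\eps s+\sigma'\in[\eps s,2s]$. By \eqref{m1}, $S_{s'}v(x_0,T-\sigma')$ exceeds $A(s_*+\eps s,\sigma')$ by at most $Cs\ln(e/(\eps s))$, which is less than $\ell$ if $s_0$ is small. So Step 1 applies at all times in $[T-\sigma,T]$, and Lemma \ref{Har} yields $sS_su(x_0,T-\sigma)\le C\mu(L^2s)$. Therefore
\begin{equation}\label{cost}
\frac\ell3=A(s_*,0)-A(s_*,\sigma_*)\le C\int_{s_*}^{s_*+\sigma_*}\mu(L^2s)\frac{ds}s .
\end{equation}

Along the segment from $(s,0)$ to $(s_*,\sigma)$ the function $A$ changes by at most $C_1$. Thus $|A(s,0)-k_i|\le C_1+\ell$ on the interval of integration in \eqref{cost}, and the intervals belonging to different $i$ are disjoint. By \eqref{mu} and \eqref{Ub}, the number of indices satisfying \eqref{cross} is bounded independently of $x_0$ and $T$. This bounds $v(x_0,T)$.
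\end{proof}

The next argument localizes the comparison idea of \cite{JL2} to a single interval of values of $v$.

\begin{lemma}\label{LA2}
If (A2) and \eqref{Ub} hold, then $v$ is bounded.
\end{lemma}

\begin{proof}
By \eqref{P} there is $C_1$, independent of $T$, with $P\le C_1$ and $P_t-\Delta P\le(1-\gamma(v))u+C_1$. Take an interval $[a,b]$ for which the quantity in (A2) is large. Then $b$ is large as well. Let $[k,k+\ell]$ be the upper part of $[a,b]$ of length $\ell=\tau(b-a)/2$, and let $K=\min_{[a,b]}\gamma$. Since $k\ge b/2$, we can arrange that
\[
(K-1)\ell>2C_1,\qquad k\ge\ell/\tau,\qquad k>\max_{\bar\Omega\times[0,\tau]}v .
\]
Suppose that $T$ is the first time at which $\max v=k+\ell$. On $\bar\Omega\times I$ consider
\[
\Phi=(K-1)\Big(v-k-\frac{\ell(T-t)}\tau\Big)+P-C_1(t-T+\tau).
\]
At $t=T-\tau$ we have $\Phi\le C_1$. Wherever $\Phi>C_1$ we have $k<v\le k+\ell$, and so
\[
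\Phi_t-\Delta\Phi\le(K-\gamma(v))u+(K-1)(\ell/\tau-v)\le0 .
\]
Since $\partial_\nu\Phi=0$, the maximum principle gives $\Phi\le C_1$. At a maximum point of $v(T)$ this implies $(K-1)\ell\le2C_1$, a contradiction.
\end{proof}

The passage from $v$ to $u$ follows the scheme of \cite{JLZ,XJ}.

\begin{lemma}\label{reg}
If \eqref{Ub} holds and $v$ is bounded, then $\Tm=\infty$ and the solution is bounded.
\end{lemma}

\begin{proof}
Now $c\le\gamma(v)\le C$, and \eqref{P} gives
\begin{equation}\label{nd}
|P_t-\gamma(v)\Delta P|+|P|\le C\ \text{ in }\Omega\times I,\qquad\partial_\nu P=0 .
\end{equation}
We apply the Krylov--Safonov H\"older estimate for uniformly parabolic equations with bounded measurable coefficients \cite[Chapter VII]{Lie}. Near $\partial\Omega$ we first reflect $P$ evenly in normal coordinates. This gives $\|P(T)\|_{C^\varrho(\bar\Omega)}\le C$ for some $\varrho\in(0,1)$.

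Since $u=P-\Delta P-Y$ and $\int_\Omega\partial_sG\,dy=0$, Lemma \ref{HK} yields $S_su\le C\hat s^{\varrho/2-1}$ for all $t<\Tm$. Inserting this into Duhamel's formula, we find
\[
\|v(t)\|_{C^\varrho(\bar\Omega)}\le C,\qquad|v(t+s)-\tS_sv(t)|\le Cs^{\varrho/2}.
\]
So $\gamma(v)$ is uniformly H\"older continuous in $x$ and $t$. The $W^{2,1}_p$ estimate for equations with uniformly continuous coefficients \cite[Chapter VII]{Lie} now applies to \eqref{nd}. It bounds $u$ in $L^p(\Omega\times(T-\tau/2,T))$, uniformly in $T$, for every $p<\infty$. Taking $p>n+2$, we get $|\nabla v|\le C$ from \eqref{duh}.

Thus $u_t=\nabla\cdot(\gamma(v)\nabla u+u\gamma'(v)\nabla v)+hu$ is uniformly parabolic with bounded coefficients. The Moser--Alikakos iteration \cite{Al} and \eqref{basic} bound $u$, and Lemma \ref{LE} gives $\Tm=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{pot}, \eqref{Ub} holds if $\Tm<\infty$, and also in cases (i) and (ii). So Lemmas \ref{LA1}--\ref{reg} give global existence, and boundedness in these two cases.

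In case (iii), the first alternative of Lemma \ref{Har} applies with $r^2=s=T-t_1=\sigma$. By \eqref{duh} and \eqref{mu},
\[
v(x_0,T)\le C+\int_0^{\min\{1,T\}}S_\sigma u(x_0,T-\sigma)\,d\sigma\le C+CU(x_0,T).
\]
Let $m=\max_{\bar\Omega\times[0,T]}v$ and $g(m)=\min\{1,\min_{[0,m]}\gamma\}$. Lemma \ref{pot} now gives $m\le C\Theta(g(m))$. The hypothesis implies that $\Theta(g(m))=o(m)$ as $m\to\infty$. Hence $v$ and $U$ are bounded, and Lemma \ref{reg} applies.
\end{proof}

\section{Boundedness in two dimensions (Proof of Theorem \ref{T2})}

In this section $n=2$ and $\gamma\ge\gamma_1$, where we may assume that $\gamma_1\in(0,1]$. By Lemma \ref{pot}, \eqref{Ub} holds. By Lemma \ref{reg}, it suffices to bound $v(x_0,T)$ independently of $x_0\in\bar\Omega$ and $T\in[\tau,\Tm)$. We keep the notation $I,P,Y$ and put
\[
R(y)=\int_0^y\frac{d\rho}{\gamma(\rho)} .
\]

\subsection{Energy estimates}
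The first estimate below is a form of the duality estimate of \cite{TW,JSW}. Its localization is modeled on the Chern--Levine--Nirenberg inequalities of potential theory.

\begin{lemma}\label{En}
For $r\le r_0$ and $0\le a\le b$,
\begin{gather}
\sup_I\big(\|P\|_{H^1}+\|v\|_{H^1}\big)+\int_I\int_\Omega\big(uz+u^2+v_t^2+|\nabla^2v|^2+|\nabla v|^4\big)\le C,\label{e1}\\
\int_I\int_{\Omega_r}u^2\le\frac C{\ln(e/r)},\label{e2}\\
\int_I\int_\Omega u|\nabla v|\one_{\{a\le v\le b\}}\le C\big(R(b)-R(a)\big)^{1/2}.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{P}, $\|P\|_{H^1}^2=\int_\Omega P(u+Y)\le C$ and $-\frac12\frac d{dt}\|P\|_{H^1}^2\ge\int_\Omega uz\ge\gamma_1\int_\Omega u^2$. This bounds the terms in \eqref{e1} containing $P$ or $u$, uniformly in $T$. The remaining terms are bounded by means of
\begin{equation}\label{e4}
\frac d{dt}\|\nabla v\|_{L^2}^2+\|\Delta v\|_{L^2}^2+2\|\nabla v\|_{L^2}^2\le\|u\|_{L^2}^2,
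\end{equation}
elliptic regularity, and the inequality $\|\nabla v\|_{L^4}^4\le C\|v\|_{H^1}^2\|v\|_{H^2}^2$.

For \eqref{e2}, let $\psi=J\one_{\Omega_r}/(|\Omega_r|\ln(e/r))$. The lower bound in Lemma \ref{HK} gives $\psi\ge c$ on $\Omega_r$. The function $\widehat P=P\psi/(P+\psi)$ is increasing, concave and homogeneous of degree one in $(P,\psi)$. Hence, with $\chi=\psi^2/(P+\psi)^2$,
\[
\widehat P-\Delta\widehat P\ge\chi u\ge0,\qquad-\widehat P_t\ge\chi z,\qquad\text{so that}\qquad-\frac12\frac d{dt}\|\widehat P\|_{H^1}^2\ge\int_\Omega\chi^2uz .
\]
We have $\chi\ge c$ on $\Omega_r$, and
\[
\|\widehat P\|_{H^1}^2=\int_\Omega\widehat P(\widehat P-\Delta\widehat P)\le C\int_\Omega(\widehat P-\Delta\widehat P)\le C\int_\Omega\psi=\frac C{\ln(e/r)} .
\]
This proves \eqref{e2}.

Finally, test the $v$-equation with $\int_0^v\one_{[a,b]}\gamma^{-1}\,d\rho$, which lies between $0$ and $R(b)-R(a)$. By \eqref{basic},
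\[
\int_I\int_\Omega\one_{\{a\le v\le b\}}\frac{|\nabla v|^2}{\gamma(v)}\le C\big(R(b)-R(a)\big).
\]
Since $u|\nabla v|=(uz)^{1/2}(|\nabla v|^2/\gamma(v))^{1/2}$, \eqref{e3} follows.
\end{proof}

\subsection{Medians and oscillations}
Let $s_j=\exp(-2^j)$, so that $s_{j+1}=s_j^2$. From now on $j\ge j_0$, where $j_0$ is large and independent of $x_0$ and $T$. Put
\[
\cQ(s)=\Omega_{\sqrt s}\times[T-s,T],\qquad V(s)=S_sv(x_0,T),
\]
and let $a_j$ be a median of $v(T)$ on $\Omega_{\sqrt{s_j}}$. Then $a_j\to v(x_0,T)$. By \eqref{m1}, for $s\le s_j$,
\begin{equation}\label{o1}
|sV'(s)|+|S_{s'}v(x,T-2s)-V(s)|\le C2^{-j}\qquad(x\in\Omega_{\sqrt s},\ s\le s'\le3s).
\end{equation}
Since $v(t)\ge\tS_{t-T+2s}v(T-2s)$, this and \eqref{m2} give a constant $K_1$ with
\begin{equation}\label{o2}
v\ge V(s)-K_12^{-j}\ \text{ in }\cQ(s)\quad(s\le s_j),\qquad|a_j-V(s_j)|\le K_12^{-j}.
\end{equation}

To measure the oscillation of $P$, let $N(s,\sigma)=\tS_sP(x_0,T-\sigma)$. By \eqref{P},
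\[
\partial_sN=-\tS_s(u+Y)(x_0,T-\sigma)\le0,\qquad\partial_\sigma N\ge\gamma_1\tS_su(x_0,T-\sigma)\ge0 .
\]
In particular $\frac d{d\sigma}N(\gamma_1\sigma,\sigma)\ge-C$. Define
\[
N_j^-=N(s_j,0),\qquad N_j^+=N(\gamma_1s_j,s_j)+2^{-j},\qquad M_j=N_j^+-N_j^- .
\]
For all large $j$ these monotonicity properties give
\begin{equation}\label{o3}
\begin{gathered}
N_{j+1}^-\ge N_j^-,\qquad N_{j+1}^+\le N_j^+-2^{-j-2},\qquad2^{-j}\le M_j\le C,\\
N_j^-\le N(s,\sigma)\le N_j^+\qquad(0\le\sigma\le s\le s_j).
\end{gathered}
\end{equation}
So $M_j$ is decreasing. Next, for $x\in\Omega_{\sqrt{s_j}}$, $s\le s_{j-1}$ and $s'\in[s_{j-2},s_{j-3}]$, \eqref{ker} gives $sG(s,x,y)\le Cs'G(s',x_0,y)$, because $n=2$. Averaging with respect to $ds'/s'$, we obtain for such $x$ and $s$
\begin{equation}\label{o4}
sS_s(u+Y)(x,T-\sigma)\le C2^{-j}\big[N(s_{j-2},\sigma)-N(s_{j-3},\sigma)\big]\qquad(0\le\sigma\le\tau).
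\end{equation}

\begin{lemma}\label{step}
There is $K_2>0$ such that $b_j=a_j+K_2M_{j-3}$ satisfies
\[
a_{j+1}\le b_j,\qquad|\{v>b_j\}\cap\cQ(s_j)|\le s_j^{12}.
\]
\end{lemma}

\begin{proof}
Let $(x,t)\in\cQ(s_j)$, $\sigma_1=t-T+2s_j$ and $s_j^{13}\le\eps\le s_j$. By \eqref{o1}--\eqref{o4},
\begin{align*}
S_\eps v(x,t)&\le S_{\eps+\sigma_1}v(x,T-2s_j)+\int_0^{\sigma_1}S_{\eps+\sigma}u(x,t-\sigma)\,d\sigma\\
&\le a_j+C2^{-j}+C2^{-j}M_{j-3}\ln(3s_j/\eps)\le a_j+CM_{j-3}.
\end{align*}
The choice $\eps=s_{j+1}$ and \eqref{o2} give the first claim. For the second, take $\eps=s_j^{13}$ and use Chebyshev's inequality, together with $\|v-S_\eps v\|_{L^2}^2\le\eps\|\nabla v\|_{L^2}^2\le C\eps$ and $M_{j-3}\ge2^{-j}$.
\end{proof}

We call an index $j\ge j_0$ \emph{contracting} if $|R(a_{j+1})-R(a_j)|>s_j^6$. The next lemma explains the name.

\begin{lemma}\label{contr}
There is $\vartheta\in(0,1)$ such that $M_{j+5}\le\vartheta M_{j-3}$ for every contracting $j$.
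\end{lemma}

\begin{proof}
Let $r=\sqrt{s_j}$, $\sigma=s_{j+5}=s_j^{32}$ and
\[
\Sigma=\{x\in\Omega_r:\ P(x,T-\sigma)\le P(x,T)+s_j\}.
\]

\emph{Step 1: $|\Sigma|\ge cs_j^{16}$.} By the definition of the medians, there are sets $E_\pm\subset\Omega_r$ of measure at least $cs_j^2$ such that $\inf_{E_+}R(v(T))-\sup_{E_-}R(v(T))\ge s_j^6$. We use Bogovski\u\i's lemma \cite[Lemma III.3.1]{Ga}: every $f\in L^4(\Omega_r)$ of mean zero is the divergence of a field $X\in W_0^{1,4}(\Omega_r)$ with $\|\nabla X\|_{L^4}\le C\|f\|_{L^4}$. The constant is uniform by the choice of $r_0$. With the Sobolev embedding, this gives $X$ such that
\[
\nabla\cdot X=\frac{\one_{E_-}}{|E_-|}-\frac{\one_{E_+}}{|E_+|},\qquad\|X\|_{L^\infty}+\|\nabla\cdot X\|_{L^\infty}\le Cs_j^{-2}.
\]
Fix a smooth $\chi:\R\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Put
\[
\Phi(t)=\chi\Big(\frac{P(t)-P(T)}{s_j}\Big),\qquad E(t)=\int_{\Omega_r}\Phi X\cdot\nabla R(v)=-\int_{\Omega_r}R(v)\,\nabla\cdot(\Phi X).
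\]
Then $E(T)\ge s_j^6$ and $|E(T-\sigma)|\le Cs_j^{-2}|\Sigma|^{1/2}$. Using the two expressions for $E$, we find
\[
E'=\int_{\Omega_r}\frac{\Phi_t}{\gamma(v)}X\cdot\nabla v-\int_{\Omega_r}\frac{v_t}{\gamma(v)}\nabla\cdot(\Phi X).
\]
The motility cancels in the first integral, since $|P_t|/\gamma(v)\le u+C$ by \eqref{P}. Hence \eqref{e1} gives $|E'|\le Cs_j^{-3}(1+\|u\|_{L^2}+\|v_t\|_{L^2})$, and then $|E(T)-E(T-\sigma)|\le Cs_j^{-3}\sqrt\sigma=Cs_j^{13}$. This proves Step 1.

\emph{Step 2.} We have $\|P(T)-\tS_\sigma P(T)\|_{L^2}\le C\sqrt\sigma=Cs_j^{16}$. So there is $x\in\Sigma$ with $P(x,T)\le\tS_\sigma P(x,T)+Cs_j^8$. The function $s\mapsto\tS_sP$ is nonincreasing. Also, the values of $\tS_{s_{j-1}}P$ at $x$ and $x_0$ differ by at most $C(s_j/s_{j-1})^{1/2}\le C2^{-j}$. Therefore
\begin{align*}
N(s_{j-1},\sigma)&\le P(x,T-\sigma)+C2^{-j}\le\tS_\sigma P(x,T)+C2^{-j}\\
&\le N_{j-1}^-+\int_\sigma^{s_{j-1}}S_s(u+Y)(x,T)\,ds+C2^{-j}\\
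&\le N_{j-1}^-+C(N_{j-2}^--N_{j-3}^-)+C2^{-j},
\end{align*}
where the last line uses \eqref{o4} at time $T$ and $\ln(1/\sigma)=2^{j+5}$. By \eqref{o3},
\[
\delta_j:=M_{j-3}-M_{j+5}\ge N_{j-1}^--N_{j-3}^-+2^{-j-1}.
\]
Thus $N(s_{j-1},\sigma)-N_{j-3}^-\le C\delta_j$. Now integrate \eqref{o4} at $(x_0,T-\sigma)$ with respect to $ds/s$ over $[\gamma_1\sigma,s_{j-1}]$. This gives
\[
N(\gamma_1\sigma,\sigma)-N(s_{j-1},\sigma)\le C\big[N(s_{j-2},\sigma)-N(s_{j-3},\sigma)\big]\le C\big[N(s_{j-1},\sigma)-N_{j-3}^-\big]\le C\delta_j .
\]
Consequently $M_{j+5}\le N(\gamma_1\sigma,\sigma)+2^{-j-5}-N_{j-3}^-\le C(M_{j-3}-M_{j+5})$. The claim follows with $\vartheta=C/(1+C)$.
\end{proof}

\begin{lemma}\label{small}
If $R(b_j)-R(a_j)\le2s_j^6$, then $a_{j+1}\le a_j+C2^{-j/8}$.
\end{lemma}

\begin{proof}
Write $\xi=2^j$. By \eqref{o2} it suffices to prove that $V(s_{j+1})\le a_j+C\xi^{-1/8}$.

\emph{Step 1: choice of a cylinder.} We may assume that $V(s_{j+1})>a_j+K_1/\xi$. By \eqref{o2} there is $s'\in(s_{j+1},s_j]$ with $V(s')=a_j+K_1/\xi$, and then $v\ge a_j$ in $\cQ(s')$. We use \eqref{e3} on $\{v\le b_j\}$, and H\"older's inequality, \eqref{e1} and Lemma \ref{step} on $\{v>b_j\}$. Together with \eqref{e2}, this gives
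\begin{equation}\label{s1}
\iint_{\cQ(s')}u|\nabla v|\le Cs_j^3,\qquad\iint_{\cQ(s')}u^2\le C\xi^{-1}.
\end{equation}
Hence there is $s=4^{-i}s'$, with $1\le i\le\sqrt\xi$, such that $\iint_{\cQ(4s)\setminus\cQ(s)}u^2\le C\xi^{-3/2}$. By \eqref{o1}, $V\le a_j+C\xi^{-1/2}$ on $[s,s']$. So we may assume that $s>s_{j+1}$, and it remains to show that
\begin{equation}\label{s2}
V(s_{j+1})-V(s)\le C\xi^{-1/8}.
\end{equation}

\emph{Step 2: splitting the signal.} Let $u_1=u\one_{\cQ(s)}$, $u_2=u\one_{\cQ(4s)\setminus\cQ(s)}$ and $u_3=u-u_1-u_2$. Write $v=v_1+v_2+v_3$, where $(\partial_t-\Delta+1)v_i=u_i$ with Neumann conditions and $v_1(0)=v_2(0)=0$. By \eqref{e4} applied to $v_2$,
\begin{equation}\label{s3}
\|\nabla v_2(T)\|_{L^2}^2+\int_I\int_\Omega|\Delta v_2|^2\le C\xi^{-3/2}.
\end{equation}
We claim that
\begin{equation}\label{s4}
|\Delta S_\eps v_3(x,t)|\le\frac C{\xi s}\qquad\text{for }(x,t)\in\cQ(s),\ 0<\eps\le s .
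\end{equation}
Indeed, in \eqref{duh} for $v_3$, the initial term and the range $\sigma\ge s$ contribute at most $C\omega(s)/s$, as in Lemma \ref{Mor}. If $\sigma\le s$ and $u_3(y,t-\sigma)\ne0$, then $|x-y|\ge\sqrt s$, and Lemma \ref{HK} gives $|\Delta_xG(\eps+\sigma,x,y)|\le Cs^{-1}G(4\kappa s,x,y)$. So this range also contributes at most $C\omega(s)/s$. Since $\omega(s)\le1/\xi$, \eqref{s4} follows.

\emph{Step 3: choice of a smoothing scale.} Let $g=|\nabla v|$. By \eqref{e1}, $g$ is bounded in $L^2(I;H^1(\Omega))$. Since $\Delta S_\eps v=-\int_\Omega\nabla_yG(\eps,\cdot,y)\cdot\nabla v(y)\,dy$, \eqref{ker} gives $|\Delta S_\eps v|\le C\eps^{-1/2}S_{\kappa\eps}g$. Let $(e_i)$ be an orthonormal basis of Neumann eigenfunctions, with eigenvalues $\lambda_i$. At each time,
\[
\int_\Omega u_1|\Delta S_\eps v|\le\frac C{\sqrt\eps}\int_\Omega u_1g+C\sum_i\frac{1-e^{-\kappa\eps\lambda_i}}{\sqrt\eps}\,|(u_1,e_i)|\,|(g,e_i)| .
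\]
We integrate in time and average over $\eps\in[s_{j+2},s_{j+1}]$ with respect to $d\eps/\eps$, which has total mass $2\xi$. Observe that
\[
\int_0^\infty\frac{1-e^{-\kappa\eps\lambda_i}}{\sqrt\eps}\frac{d\eps}\eps=C\sqrt{\lambda_i},\qquad\sum_i\sqrt{\lambda_i}\,|(u_1,e_i)|\,|(g,e_i)|\le\|u_1\|_{L^2}\|\nabla g\|_{L^2}.
\]
By \eqref{s1}, there is therefore $\eps\in[s_{j+2},s_{j+1}]$ with
\[
\int_I\int_\Omega u_1|\Delta S_\eps v|\le Cs_j^{-2}s_j^3+C\xi^{-1}\xi^{-1/2}\le C\xi^{-3/2}.
\]

\emph{Step 4.} Test the equation for $v_1$ with $-\Delta S_\eps v_1$, and write $v_1=v-v_2-v_3$ in the source term. Step 3, \eqref{s1}, \eqref{s3}, \eqref{s4} and $\iint u_1\le Cs\xi^{-1/2}$ give
\[
\tfrac12\|\nabla S_{\eps/2}v_1(T)\|_{L^2}^2\le\int_I\int_\Omega u_1|\Delta S_\eps v_1|\le C\big(\xi^{-3/2}+\xi^{-1/2}\xi^{-3/4}+\xi^{-3/2}\big)\le C\xi^{-5/4}.
\]
So $f=S_{\eps/2}(v_1+v_2)(T)$ satisfies $\|\nabla f\|_{L^2}\le C\xi^{-5/8}$. For $\rho\le1$, the squared norm of $G(\rho,x_0,\cdot)$ in the dual of $H^1(\Omega)$ equals $\int_0^\infty e^{-\sigma}G(\sigma+2\rho,x_0,x_0)\,d\sigma\le C\ln(e/\rho)$. Hence, with $\bar f$ the mean of $f$ over $\Omega$,
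\[
|S_\rho f(x_0)-\bar f|\le C\xi^{1/2}\xi^{-5/8}\qquad\text{for }s_{j+1}/2\le\rho\le1 .
\]
Taking $\rho=s_{j+1}-\eps/2$ and $\rho=s-\eps/2$, we see that $v_1+v_2$ contributes at most $C\xi^{-1/8}$ to the left side of \eqref{s2}. By \eqref{s4}, $v_3$ contributes at most $C/\xi$. This proves \eqref{s2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $i_1<i_2<\cdots$ be the contracting indices. Since $i_{m+8}-3\ge i_m+5$, Lemma \ref{contr} gives $M_{i_{m+8}-3}\le\vartheta M_{i_m-3}$. Thus $\sum_mM_{i_m-3}\le C$.

Suppose that $j_0\le p\le p'$ and that $[p,p')$ contains no contracting index. Let $i$ be the first index in $[p,p']$ with $a_{p'}\le b_i$. It exists because $a_{p'}\le b_{p'}$. For $p\le j<i$ we have $b_j<a_{p'}$, and so
\[
R(b_j)-R(a_j)\le R(a_{p'})-R(a_j)\le\sum_{l\ge j}s_l^6\le2s_j^6 .
\]
Lemma \ref{small} applies to these $j$, and therefore
\[
a_{p'}\le a_i+K_2M_{i-3}\le a_p+C\sum_{p\le j<p'}2^{-j/8}+K_2M_{p-3}.
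\]
We use this estimate between contracting indices, and Lemma \ref{step} at each contracting index. For every $j\ge j_0$ we obtain
\[
a_j\le a_{j_0}+C+K_2M_{j_0-3}+2K_2\sum_mM_{i_m-3}\le C,
\]
since $a_{j_0}\le C$ by \eqref{basic}. Letting $j\to\infty$ gives $v(x_0,T)\le C$. Lemma \ref{reg} completes the proof.
\end{proof}

\section{Asymptotic behavior (Proof of Theorem \ref{T3})}

We return to the original variables and write $\bar f$ for the mean of $f$ over $\Omega$. The solution is bounded; in part (2) this follows from Theorem \ref{T1} and Remark \ref{R1}. By parabolic regularity it is uniformly H\"older continuous on $\bar\Omega\times[1,\infty)$. So weak convergence as $t\to\infty$ implies uniform convergence. Part (1) and the decay of $w$ follow the lines of \cite[Section 4]{JSW}.

Testing the $w$-equation with $1$ and with $w$ shows that $\bar w$ is nonincreasing and that
\[
\int_0^\infty\int_\Omega\big(uF(w)+|\nabla w|^2\big)<\infty .
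\]
By the Poincar\'e inequality and uniform continuity, $w$ tends to a constant $w_*\ge0$, and $\int_\Omega uF(w)\to0$.

\subsection{Case of $\theta>0$}
From $\frac d{dt}\int_\Omega(u+\alpha w)=-\theta\int_\Omega u$ we get $\int_0^\infty\int_\Omega u<\infty$. Hence $u\to0$, and then $v\to0$. Since $F(w)\le Cw$, we have $\frac d{dt}\int_\Omega\ln w\ge-C\int_\Omega u$. So $\int_\Omega\ln w$ is bounded below for $t\ge1$, and $w_*>0$.

\subsection{Case of $\theta=0$}
Now $\bar u$ is nondecreasing and $\bar u+\alpha\bar w=u_*$. Thus $F(w_*)=0$, so $w_*=0$, $\bar u\nearrow u_*$ and $\bar v\to u_*$. Let $\phi$ solve $-\Delta\phi=u-\bar u$ with $\partial_\nu\phi=0$ and $\bar\phi=0$. Put $p=\|u-\bar u\|_{L^2}$ and $q=\|v-\bar v\|_{L^2}$. Then
\begin{align*}
\frac12\frac d{dt}\|\nabla\phi\|_{L^2}^2&=-\int_\Omega\gamma(v)(u-\bar u)^2-\bar u\int_\Omega(u-\bar u)\big(\gamma(v)-\gamma(\bar v)\big)+\alpha\int_\Omega uF(w)\phi\\
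&\le-\gamma_1p^2+\eta u_*pq+o(1),
\end{align*}
and $\frac12(q^2)'\le-(1+D\lambda_1)q^2+pq$. We may assume that $\eta>0$. The function $E=\|\nabla\phi\|_{L^2}^2+\eta u_*q^2$ satisfies
\[
\tfrac12E'\le-\gamma_1p^2+2\eta u_*pq-\eta u_*(1+D\lambda_1)q^2+o(1).
\]
The quadratic form on the right is negative definite because $\gamma_1(1+D\lambda_1)>\eta u_*$. Since $\lambda_1\|\nabla\phi\|_{L^2}^2\le p^2$, we obtain $E'\le-cE+o(1)$, and so $E\to0$. Hence $u$ and $v$ tend to $u_*$ weakly, and therefore uniformly. \qed

\section{Discussion and questions}

By the linear analysis in \cite[Section 5]{JSW}, the state $(u_*,u_*,0)$ is linearly unstable when $\theta=0$ and $1+D\lambda_1<-u_*\gamma'(u_*)/\gamma(u_*)$. The class in Theorem \ref{T3}(2) contains motilities with $\gamma'(u_*)=-\eta$ and $\gamma(u_*)$ arbitrarily close to $\gamma_1$. So the number $\eta u_*/\gamma_1$ cannot be lowered in this class without losing linear stability.

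Theorem \ref{T2} fails for $\theta=0$ if its hypothesis $\inf\gamma>0$ is simply omitted, as $\gamma(y)=e^{-y}$ shows \cite{FJ,JW}. By Theorem \ref{T1}(i), any positive death rate restores boundedness for this motility in every dimension.

In contrast to \cite{JSW}, we have not tracked the dependence of the bounds on $\alpha$ and $D$. We also do not know whether solutions are global for \emph{every} positive $\gamma$. A counterexample would have to violate both (A1) and (A2), so the oscillation of $\gamma$ on $[k,k+\ell]$ would tend to infinity with $k$ for every $\ell>0$. If $n=2$, it would also have to satisfy $\inf\gamma=0$.

\end{document}
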